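\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\tto}{\rightrightarrows}
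\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\QED}{\hfill $\square$\vspace{2mm}}
\newcommand{\Proof}{{\bf Proof}}
\newcommand{\Remark}{{\it Remark}}

\begin{document}

\title[Proper subgroupoids]{Proper subgroupoids: partial linearization, analyticity, and conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groupoid, proper groupoid, linearization, real analytic, slice theorem}
\subjclass{58H05, 22A22, 32C05}

\begin{abstract}
Let $\Gamma$ be a smooth or real analytic Hausdorff Lie groupoid, not necessarily proper, and let $S$ be an invariant submanifold of its base. We prove that every proper subgroupoid over $S$ extends to a neighborhood of $S$, that the extension is unique up to conjugation, and that it is isomorphic to its linear model, all in the given regularity class. In particular, every proper analytic groupoid is analytically linearizable around every invariant submanifold, with no compactness assumption on the orbits or on the submanifold. As an application of the method, we obtain a slice theorem of Luna type for complex Lie groupoids.
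\end{abstract}

\maketitle

\section{Introduction}

Zung \cite{Zung} proved Weinstein's conjecture \cite{W1,W2} that a proper Lie groupoid is, near a fixed point, the action groupoid of a linear representation of its isotropy group. In remarks following the theorem he proposed two extensions: a real analytic version, and a \emph{partial linearization} of groupoids which are not proper. The first part of this paper proves one statement (Theorem \ref{thm:main}) which contains both, and which holds along an arbitrary invariant submanifold $S$. It says that any proper subgroupoid over $S$ is the restriction of a linearizable subgroupoid defined near $S$, unique up to conjugation. Nothing is required of the ambient groupoid except that it be Hausdorff.

The usual tool in this subject is integration over the fibers of a proper groupoid. It is not available here, both because the groupoid is not proper and because, when the fibers are not compact, it needs cut-off functions, which are not analytic. We average only over compact groups. The local step is Bochner's argument, applied to a Banach manifold of maps from a compact group to the groupoid. The passage from local to global rests on a version of Cartan's Theorem B for the orbit space of a proper analytic groupoid (Proposition \ref{prop:B}).

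The second part is about complex Lie groupoids. The local step survives in that setting, and it shows that reductive subgroups of the isotropy group at a fixed point can be linearized (Theorem \ref{thm:hol}). This is an analytic counterpart of the Luna slice theorem of Alper, Hall and Rydh \cite{AHR} at a smooth point of an algebraic stack.

\section{Proper subgroupoids}

\subsection{Linearization of proper subgroupoids} \hfill

Fix $r=\infty$ or $r=\omega$. In this section manifolds and maps are of class $C^r$ unless stated otherwise. Manifolds, including spaces of arrows, are Hausdorff and second countable, and submanifolds are embedded. In a Lie groupoid $\Gamma\tto M$ the product $gh$ is defined when $s(g)=t(h)$, and we write $\Gamma_U=s^{-1}(U)\cap t^{-1}(U)$. The groupoid is {\bf proper} if $(s,t):\Gamma\to M\times M$ is a proper map, and {\bf $s$-proper} if $s$ is a proper map.

Let $S\subset M$ be an invariant submanifold, i.e. one which is a union of orbits, and let $\nu$ be its normal bundle. The groupoid $\Gamma_S$ acts linearly on $\nu$ by the rule $g\cdot[ds(u)]=[dt(u)]$ for $u\in T_g\Gamma$. So every Lie subgroupoid $\cK\tto S$ of $\Gamma_S$ has a {\bf linear model} $\cK\ltimes\nu\tto\nu$, which contains $\cK$ over the zero section. A {\bf tubular neighborhood} is a diffeomorphism $\psi:V\to U$ between open neighborhoods of $S$ in $\nu$ and in $M$ which induces the identity on $S$ and on $\nu$. A {\bf local bisection} is a section $\beta$ of $s$ over an open set such that $t\circ\beta$ is an open embedding. It acts on arrows by the conjugation $g\mapsto\beta(t(g))\,g\,\beta(s(g))^{-1}$.

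\begin{thm}\label{thm:main}
Let $\Gamma\tto M$ be any Lie groupoid of class $C^r$, where $r=\infty$ or $\omega$. Let $S\subset M$ be an invariant submanifold and $\cK\tto S$ a proper Lie subgroupoid of $\Gamma_S$. Then the following hold in class $C^r$. \\
i) There are a tubular neighborhood $\psi:V\to U$, a closed Lie subgroupoid $\cH\tto U$ of $\Gamma_U$, and an isomorphism
\[ (\cK\ltimes\nu)_V\ \cong\ \cH \]
which covers $\psi$ and is the identity on $\cK$. \\
ii) Let $\cH^1,\cH^2$ be proper Lie subgroupoids of $\Gamma$, over open neighborhoods of $S$, with $\cH^1_S=\cH^2_S=\cK$. Then their restrictions to suitable smaller neighborhoods are conjugate by a local bisection which takes unit values on $S$. \\
iii) If $\Gamma$ is proper and $\cK=\Gamma_S$, one can take $\cH=\Gamma_U$ in i). If $\Gamma$ is moreover $s$-proper, one can take $U$ and $V$ invariant.
\end{thm}

\Remark. For $r=\infty$, point iii) is known. The case of a fixed point is Zung's theorem \cite[Theorem 2.3]{Zung}, orbits are treated in \cite{W2,CS}, and arbitrary invariant submanifolds by del Hoyo and Fernandes \cite{dHF}; see also \cite{CMS,Mein}. For $r=\omega$, Mart\'inez Torres \cite{MT} showed that Zung's iteration, which takes place in an $s$-proper groupoid, has an analytic limit, as Zung had conjectured. We also recall work of R.~L.~Fernandes and N.~Jiang on analytic $s$-proper groupoids, which we have not been able to consult, and we claim no priority for the $s$-proper case of iii). To our knowledge, iii) is new for general proper analytic groupoids, and i) and ii) are new for non-proper groupoids in both regularity classes.

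\Remark. The closest results without properness concern other objects. Levi decompositions of Lie algebroids at a zero were obtained in \cite{ZungLevi,MZ}, for semisimple Lie algebras (of compact type in the smooth case). For algebraic stacks, \cite{AHR} and \cite[Theorem 1.3]{AHHR} extend a smooth morphism from a suitable quotient stack to a closed substack, to a smooth morphism into the ambient stack. Proposition \ref{prop:thick} below is an analog of these results, with a different proof.

We record two special cases. In the first, $S$ is a point and $V$ is shrunk to an invariant ball.

\begin{cor}\label{cor:point}
Let $m$ be a fixed point of a $C^r$ Lie groupoid $\Gamma\tto M$, and $K$ any compact subgroup of the isotropy group $\Gamma_m$. The inclusion of $K$ extends to a $C^r$ embedding $K\ltimes B\to\Gamma$, where $B$ is an invariant ball in $T_mM$ and the base map is a coordinate chart at $m$. In particular, $K$ lifts to the group of germs of bisections at $m$.
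\end{cor}

The second is the case $\cK=\Gamma_S$, where $\cH$ has the same dimension as $\Gamma$.

\begin{cor}
If $\Gamma_S$ is proper, then an open subgroupoid of $\Gamma$ containing $\Gamma_S$ is $C^r$-isomorphic to $(\Gamma_S\ltimes\nu)_V$ for some neighborhood $V$ of $S$.
\end{cor}

The properness of $\cK$ cannot be dropped, as the action of $\bbZ$ on $\bbR$ generated by $x\mapsto x+x^3$ shows. Nor can it be replaced by semisimplicity, even when $r=\omega$. In this respect groupoids differ from the algebroids of \cite{ZungLevi}.

\begin{example}
Let $\widetilde G$ be the universal cover of $G=SL(2,\bbR)$, and let $z$ generate the kernel of $\widetilde G\to G$. The groups $\Gamma_b=(\widetilde G\times\bbR)/\langle(z,b)\rangle$, $b\in\bbR$, form a Hausdorff analytic bundle of groups, and $G\subset\Gamma_0=G\times\bbR$. A homomorphism $G\to\Gamma_b$ lifts to a homomorphism $\widetilde G\to\widetilde G\times\bbR$. Its second component is trivial, and its first is either trivial or an automorphism. It sends $z$ into $\langle(z,b)\rangle$, hence to the identity if $b\ne0$. So it is trivial for $b\neq0$, and Corollary \ref{cor:point} fails for $G$.
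\end{example}

The rest of this section is the proof of Theorem \ref{thm:main}. The set $\overline S\setminus S$ is closed and invariant, so after removing it we may assume that $S$ is closed. Two standard facts will be used repeatedly.

(A) An analytic manifold embeds as a closed analytic submanifold of some $\bbR^n$, and coherent analytic sheaves on it have no higher cohomology \cite{Gr,Ca}. So tubular neighborhoods, connections and splittings of vector bundles exist in class $C^r$. By parallel transport along rays, a section of a submersion given over a closed submanifold extends to a neighborhood.

(B) The sections and the cohomology of a sheaf over a closed subset of a metrizable space are the direct limits of those over its open neighborhoods \cite[II.3.3 and II.4.11]{Go}.

\subsection{Spaces of maps and compact groups} \hfill

A {\bf ball} will mean an open ball centered at $0$ in an orthogonal representation.

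\begin{prop}\label{prop:local}
Let $S$ be an invariant submanifold for $\Gamma\tto M$, let $K$ be a compact Lie group acting on a ball $\Sigma$, and let $j:K\ltimes\Sigma\to\Gamma_S$ be a morphism. Let $x\in S$ be the image of $0$, and let $K$ act on $\nu_x$ through $j$. After shrinking $\Sigma$, there are a ball $D\subset\nu_x$ and a morphism $\Phi:K\ltimes(\Sigma\times D)\to\Gamma$ extending $j$, whose base map $e$ satisfies $de_{(0,0)}(0,v)\equiv v \pmod{T_xS}$.
\end{prop}

\Proof. {\it Step 1: a Banach manifold with an action of $K$.} For a manifold $N$, the space $C(K,N)$ of continuous maps is a $C^r$ Banach manifold. Maps of class $C^r$ induce $C^r$ maps of these spaces, and submersions induce submersions. (Use an embedding of $N$ and a tubular retraction; for $r=\omega$, use holomorphic extensions near compact sets.) Hence
\[ \cP=\{\sigma\in C(K,\Gamma)\ |\ s\circ\sigma \text{ is constant and }\sigma(1)\text{ is a unit}\} \]
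is a submanifold of $C(K,\Gamma)$, and $\ev:\cP\to M$, $\sigma\mapsto s(\sigma(1))$, is a submersion. The formula
\begin{equation}
(l\cdot\sigma)(k)=\sigma(kl)\,\sigma(l)^{-1}
\end{equation}
defines an action of $K$ on $\cP$, and $\ev(l\cdot\sigma)=t(\sigma(l))$. If $K$ acts on a set $B$, then $\Phi(k,b)=\sigma_b(k)$ is a morphism $K\ltimes B\to\Gamma$ exactly when $b\mapsto\sigma_b\in\cP$ is equivariant. Thus $j$ gives an equivariant $C^r$ map $y\mapsto j_y$ from $\Sigma$ to $\cP$, and $j_0$ is a fixed point.

{\it Step 2: linearization of this action.} Fix a closed embedding $F:\Gamma\to\bbR^n$. Send $\sigma\in\cP$ to the function $(k,l)\mapsto F(\sigma(k)\sigma(l)^{-1})$ in the Banach space $\cE=C(K\times K,\bbR^n)$. Restriction to $l=1$ recovers $F\circ\sigma$, so this identifies $\cP$ with a submanifold of $\cE$ with complemented tangent spaces. The action on $\cP$ becomes the restriction of the action on $\cE$ by simultaneous right translation of $k$ and $l$, which is linear, isometric and strongly continuous.

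The subspace $T=T_{j_0}\cP$ is therefore invariant, and averaging a bounded projection gives an equivariant bounded projection $\Pi:\cE\to T$. The map $\Lambda(\sigma)=\Pi(\sigma-j_0)$ is equivariant, with derivative the identity at $j_0$. So it is a $C^r$ diffeomorphism between invariant neighborhoods of $j_0\in\cP$ and $0\in T$.

The surjection $T\to\nu_x$ induced by $\ev$ is equivariant, by the definition of the action on $\nu_x$. Choose an equivariant linear section $L:\nu_x\to T$. For $b=(y,v)$ in a small product $B=\Sigma\times D$, put
\begin{equation}
\sigma_b=\Lambda^{-1}\big(\Lambda(j_y)+Lv\big),\qquad \Phi(k,b)=\sigma_b(k).
\end{equation}
Then $\Phi$ is a continuous morphism extending $j$. Its base map $e(b)=\ev(\sigma_b)$ is $C^r$ and has the required derivative.

{\it Step 3: regularity in $k$.} On the manifold $\{(b,g)\in B\times\Gamma\ |\ e(b)=t(g)\}$ consider the $C^r$ map
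\[ J(b,g)=\Big(b,\int_K\chi(k)\,F(\sigma_b(k)g)\,dk\Big), \]
where $\chi$ is a matrix coefficient of $K$. At a given point, the derivative of $F(\sigma_b(k)g)$ in $(b,g)$ depends continuously on $k$, and for $k=1$ it is the derivative of $F(g)$. By the Peter--Weyl theorem we can take $\chi\,dk$ weakly close to the Dirac mass at $1$, and then $J$ is an immersion at the given point. Equivariance gives
\[ J(lb,\Phi(l,b))=\Big(lb,\int_K\chi(kl^{-1})\,F(\sigma_b(k))\,dk\Big). \]
The right side is $C^r$ in $(l,b)$, since $\chi(kl^{-1})$ is a finite sum of products of a matrix coefficient in $k$ and one in $l$. As $\Phi$ is continuous, it follows that $\Phi$ is $C^r$. \QED

We recover the theorem of \cite{Zung}, and its analytic version, without iteration.

\begin{cor}\label{cor:chart}
Let $\Gamma\tto M$ be proper, $x\in M$ and $K=\Gamma_x$. There is an embedding of a ball $B$ in $M$, transverse to the orbits and sending $0$ to $x$, which is covered by an isomorphism $K\ltimes B\cong\Gamma_B$.
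\end{cor}

\Proof. Apply Proposition \ref{prop:local} to the orbit of $x$, which is a closed submanifold, with $\Sigma$ a point and $j$ the inclusion. For $D$ small, $e$ is an embedding transverse to the orbits, and its image meets the orbit of $x$ only at $x$. The map $\Phi:K\times D\to\Gamma_D$ commutes with $s$ and is a diffeomorphism on the $s$-fibers over $0$. So it is an open embedding near $K\times\{0\}$. By properness, the image of this embedding contains $\Gamma_B$ for every small enough ball $B$. \QED

We call $B$ a {\bf chart} at $x$. Put $P=s^{-1}(B)$ and let $K$ act on $P$ by $k\cdot p=p\,(k,s(p))^{-1}$. Then $s:P\to B$ is an equivariant submersion, and
\begin{equation}\label{eq:bundles}
t:P\to\Gamma B,\qquad d:P\times_BP\to\Gamma_{\Gamma B},\quad d(p,p')=p\,p'^{-1},
\end{equation}
are principal $K$-bundles, where $\Gamma B$ is the (open) saturation of $B$. In particular, invariant sections over $\Gamma B$ of a representation of $\Gamma$ correspond to $K$-equivariant sections over $B$. The orbit space $M/\Gamma$ is Hausdorff, locally compact and second countable, hence metrizable, and $B/K$ is open in it.

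\subsection{Gluing neighborhoods} \hfill

The two elementary lemmas of this subsection will each be used twice. The argument for the first goes back to Whitney and Bruhat \cite{WB}.

\begin{lem}\label{lem:glue}
Let $X$ be a metrizable space covered by open sets $X_1,X_2$, and let $X_i$ be a closed subspace of a metrizable space $Z_i$. Let $h$ be a homeomorphism between open neighborhoods of $X_1\cap X_2$ in $Z_1$ and $Z_2$ which is the identity on $X_1\cap X_2$. Then there are open sets $Z_i'\subset Z_i$ which glue, along a restriction of $h$, to a Hausdorff space in which the sets $X_i\cap Z'_i$ glue to a closed copy of $X$.
\end{lem}

\Proof. Shrink $h:W_1\to W_2$ so that $W_i\cap X_i=X_1\cap X_2$. Choose open sets $X_i'$ which cover $X$ and whose closures $C_i$ in $X$ lie in $X_i$. The set $C_1\cap C_2$ is closed in both $Z_1$ and $Z_2$. So it has an open neighborhood $W$ in $Z_1$ such that $\overline W\subset W_1$ and $h(\overline W)$ is closed in $Z_2$. The closed sets $\partial W\cap C_1$ and $\partial W\cap h^{-1}(C_2)$ are disjoint. Hence $\partial W=F_1\cup F_2$ with $F_1,F_2$ closed, $F_1\cap C_1=\emptyset$ and $h(F_2)\cap C_2=\emptyset$. Put
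\[ Z_1'=Z_1\setminus\big(F_1\cup(X_1\setminus X_1')\big),\qquad Z_2'=Z_2\setminus\big(h(F_2)\cup(X_2\setminus X_2')\big), \]
and glue them by $h|_W$. The gluing relation is the intersection of $Z_1'\times Z_2'$ with the closed graph of $h|_{\overline W}$, so the result is Hausdorff. The sets $X_i\cap Z_i'=X_i'$ are glued exactly along $X_1'\cap X_2'$, and their union meets $Z_i'$ in the closed subset $X_i'$. \QED

\begin{lem}\label{lem:boot}
Let $X$ be locally compact, Hausdorff and second countable. Suppose that a property of open subsets of $X$ holds near each point, and is preserved by passing to open subsets, to unions of two sets, and to countable disjoint unions. Then $X$ has the property.
\end{lem}

\Proof. Relatively compact open sets have it. Take a proper continuous function $\rho:X\to[0,\infty)$. The sets $\{|\rho-n|<1\}$, $n=0,1,\dots$, cover $X$, and those of a given parity are disjoint. \QED

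\subsection{Coherent sheaves on the orbit space} \hfill

In this subsection and the next, $\Gamma\tto M$ is proper and $\pi:M\to X=M/\Gamma$ is the projection. Let $\cO_X$ be the sheaf on $X$ of invariant $C^r$ functions. For $r=\omega$ we call an $\cO_X$-module $\cF$ {\bf coherent} if $\cF\otimes\bbC$ is coherent over $\cO_X\otimes\bbC$. Kernels, images and cokernels of morphisms of coherent modules are coherent.

Let $R$ be an orthogonal representation of a compact Lie group $K$, let $E$ be another finite-dimensional representation, and let $p:R_\bbC\to Z=R_\bbC/\!/K_\bbC$ be the categorical quotient. It induces a closed embedding $R/K\to Z$, since the real invariant polynomials separate the $K$-orbits in $R$ and include $|v|^2$. We need the following known results. In (b) and (c), $v$ is a point of $R$; it is thus a zero of the moment map of $R_\bbC$, and $K_\bbC v$ is closed.
\begin{itemize}
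\item[(a)] The sheaf which assigns to $\Omega\subset Z$ the $K_\bbC$-equivariant holomorphic maps $p^{-1}(\Omega)\to E_\bbC$ is coherent. For the trivial representation $E=\bbR$ it is $\cO_Z$ \cite{Lu,Ro}.
\item[(b)] Every $K_\bbC$-invariant open set containing $v$ contains $p^{-1}(\Omega)$ for some neighborhood $\Omega$ of $p(v)$ \cite{Sch}.
\item[(c)] The orbit $Kv$ has a basis of $K$-invariant neighborhoods $\Omega'$ in $R_\bbC$ such that every $K$-equivariant holomorphic map $\Omega'\to E_\bbC$ extends to a $K_\bbC$-equivariant holomorphic map on $K_\bbC\Omega'$ (\cite{He}, \cite[\S1]{Sj}).
\end{itemize}

\begin{lem}\label{lem:coh}
Let $r=\omega$, and let $B\subset R$ be a ball. \\
i) The sheaf on $B/K$ of invariant complex-valued analytic functions is the restriction of $\cO_Z$. \\
ii) Let $\cG$ be a $K$-invariant coherent subsheaf of the sheaf $\cO_B(E)$ of analytic maps $B\to E$. Then the sheaf $\cG^K$ on $B/K$ of equivariant sections of $\cG$ is coherent near the origin.
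\end{lem}

\Proof. An equivariant analytic germ along $Kv\subset R$ extends to a $K$-equivariant holomorphic map near $Kv$ in $R_\bbC$. By (c) and (b), it extends to a $K_\bbC$-equivariant map on some $p^{-1}(\Omega)$. By (b) and the identity theorem, the germ of this extension at $p(v)$ is unique. So $\cO_B(E)^K\otimes\bbC$ is the restriction of the sheaf in (a). This proves i), and ii) for $\cG=\cO_B(E)$.

In general let $E'=\cG_0/\fm\cG_0$, where $\fm$ is the maximal ideal at $0$. By the Artin--Rees lemma, $E'$ is a subquotient of a finite-dimensional space of jets, so it is a continuous representation of $K$. Lift $E'$ linearly to sections of $\cG$ on a smaller ball, and average the lift over $K$. The averages lie in $\cG$, because membership in a submodule of analytic germs can be tested on jets (Krull's theorem). By Nakayama's lemma and coherence we obtain, after shrinking $B$, an equivariant surjection $\cO_B(E')\to\cG$. It is onto on sections over invariant open sets by (A), and then on equivariant sections by averaging. So $\cG^K$ is the image of a morphism $\cO_B(E')^K\to\cO_B(E)^K$ of coherent sheaves. \QED

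\begin{prop}\label{prop:B}
Let $\cF$ be an $\cO_X$-module, assumed coherent if $r=\omega$. Then $H^q(X,\cF)=0$ for all $q>0$.
\end{prop}

The proof adapts Grauert's method \cite{Gr} to the orbit space. For complexifications of proper group actions, compare \cite{HHK}.

\Proof. For $r=\infty$ the charts provide partitions of unity in $\cO_X$. So let $r=\omega$.

{\it Step 1: complexification of $X$.} We claim that $X$ is a closed subset of a second countable reduced complex space $Z$, with a coherent sheaf $\widetilde\cF$, such that $\cO_Z|_X=\cO_X\otimes\bbC$ and $\widetilde\cF|_X=\cF\otimes\bbC$. We apply Lemma \ref{lem:boot} to this property. It holds locally, by Lemma \ref{lem:coh} and because a finite presentation of $\cF\otimes\bbC$ extends to a neighborhood. It clearly passes to open subsets and to disjoint unions.

Suppose that it holds for $X_1\subset Z_1$ and $X_2\subset Z_2$. At each $x\in X_1\cap X_2$, the identification $\cO_{Z_1,x}=\cO_{Z_2,x}$ comes from a unique germ of biholomorphism. This germ is determined by the images of local coordinates, so a representative of it also gives the germs at nearby points of $X_1\cap X_2$. By (B), applied to these germs and to their inverses, we get a biholomorphism $h$ between neighborhoods of $X_1\cap X_2$. In the same way, after shrinking, the identity of $\cF\otimes\bbC$ extends to an isomorphism $\widetilde\cF_1\cong h^*\widetilde\cF_2$. Lemma \ref{lem:glue} now gives the property for $X_1\cup X_2$, and the claim follows.

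{\it Step 2: Stein neighborhoods.} At $x\in X$ the maximal ideal of $\cO_{Z,x}=\cO_{X,x}\otimes\bbC$ is generated by elements of $\cO_{X,x}$. So any neighborhood of $X$ in $Z$ contains an open neighborhood $\Omega$ which is covered by the domains of holomorphic embeddings $z_j$ into spaces $\bbC^{n_j}$, with $z_j$ real on $X$. Choose a locally finite family of smooth functions $\chi_j$ on $\Omega$ with no common zero, each compactly supported in the domain of $z_j$ (repeating embeddings if necessary). For constants $\lambda_j>0$ put
\[ \varphi=\sum_j\lambda_j\,\chi_j^2\,|{\rm Im}\,z_j|^2 . \]
Its zero set $Y$ contains $X$ and does not depend on the $\lambda_j$.

Let $y\in Y$ and $\chi_j(y)\ne0$, and extend each term of $\varphi$ to $\bbC^{n_j}$ near $z_j(y)$ by extending its factors. Each term has a minimum at $y$, so its Levi form there is nonnegative. The Levi form of the $j$-th term is $\frac12\lambda_j\chi_j(y)^2$ times the standard Hermitian form. Hence $\varphi$ is strictly plurisubharmonic near $Y$. Let $\rho\geq0$ be a smooth exhaustion of $\Omega$, and cover $\Omega$ by compact sets $L_j\subset\{\chi_j\neq0\}$. If each $\lambda_j$ is large enough, then $\rho+\varphi$ is strictly plurisubharmonic at the points of $Y\cap L_j$ for all $j$, hence near $Y$.

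Let $\Omega'$ be an open neighborhood of $Y$ such that both functions are strictly plurisubharmonic near its closure in $\Omega$. Take $\varepsilon=\sum\varepsilon_j\chi_j^2$, with constants $\varepsilon_j>0$ so small that $\varepsilon\leq1$, that $\varepsilon<\varphi$ outside $\Omega'$, and that $\varphi-\varepsilon$ is strictly plurisubharmonic on $\Omega'$. Then
\[ \rho+\varphi-\log(\varepsilon-\varphi) \]
is a strictly plurisubharmonic exhaustion of the neighborhood $\{\varphi<\varepsilon\}$ of $X$. A reduced complex space with such an exhaustion is Stein, by Narasimhan's theorem \cite{Na}.

So $X$ has a basis of Stein neighborhoods. Cartan's Theorem B for Stein spaces and (B) give $H^q(X,\cF\otimes\bbC)=0$, and $\cF$ is a direct summand of $\cF\otimes\bbC$. \QED

\subsection{Euler-like vector fields} \hfill

We now prove point iii) of Theorem \ref{thm:main}. The reduction to Euler-like vector fields is due to Meinrenken \cite{Mein}, who constructs them in the smooth case with a Haar system. We construct them by means of Proposition \ref{prop:B}.

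Let $S$ be a closed submanifold of a manifold $N$, with ideal sheaf $I$. A vector field $\xi$ which vanishes on $S$ is {\bf Euler-like} if $\xi f-f\in I^2$ for all $f\in I$. We call it {\bf small} if $\xi f\in I^2$ for all $f\in I$. Euler-like fields form an affine space over the small ones. For $r=\omega$ the small fields form a coherent sheaf, as one sees in adapted coordinates. The Leibniz rule gives:
\begin{itemize}
\item[$(*)$] Let $q:N'\to N$ be a surjective submersion, and let $\xi'$ be $q$-related to $\xi$ and vanish on $q^{-1}(S)$. Then $\xi'$ is Euler-like (resp. small) along $q^{-1}(S)$ if and only if $\xi$ is so along $S$.
\end{itemize}
A vector field on $\Gamma$ is {\bf multiplicative} if it is a groupoid morphism $\Gamma\to T\Gamma$. It is then $s$- and $t$-related to a vector field $\xi_0$ on $M$.

\begin{prop}\label{prop:euler}
If $\Gamma$ is proper and $S\subset M$ is a closed invariant submanifold, there is a multiplicative $C^r$ vector field on $\Gamma$ which is Euler-like along $\Gamma_S$.
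\end{prop}

\Proof. Let $\cM$ be the $\cO_X$-module whose sections over $U\subset X$ are the small multiplicative fields on $\Gamma_{\pi^{-1}(U)}$. It suffices to show that the required field exists locally on $X$, and that $H^1(X,\cM)=0$.

Take a chart $B$, with $P$ and $d$ as in (\ref{eq:bundles}). Note that $B$ is transverse to $S$. Let $\zeta$ be a $K$-invariant field on $P$ which is $s$-related to a field on $B$. Then $(\zeta,\zeta)$ is tangent to $P\times_BP$, and it descends along $d$ to a field $\Theta(\zeta)$. This field is multiplicative because $d(p,p')\,d(p',p'')=d(p,p'')$. By $(*)$, it is Euler-like or small if $\zeta$ is so along $s^{-1}(S\cap B)$. Now choose an Euler-like field on $B$ (shrinking $B$ if necessary), lift it to $P$ by a connection, and average over $K$. Applying $\Theta$ proves local existence. For $r=\infty$ we are done, by Proposition \ref{prop:B}.

Let $r=\omega$. Let $\cA$ be the direct image under $\pi$ of the sheaf of sections of the Lie algebroid $\ker ds|_M$ which vanish on $S$. That sheaf is coherent on $M$, so by (A) it has no higher cohomology on any open set. The Leray spectral sequence then gives $H^q(X,\cA)=0$ for $q>0$. Define an $\cO_X$-linear map
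\[ \delta:\cA\to\cM,\qquad \delta(\alpha)=\alpha^R+\iota_*\alpha^R, \]
where $\alpha^R$ is the right-invariant field of $\alpha$ and $\iota$ is the inversion. We claim that $\ker\delta$ and $\coker\delta$ are coherent. (They are analogs of the first two deformation cohomology groups of \cite{CMS}.)

On $B/K$ consider three more sheaves:
\begin{itemize}
\item $\cL$, the small $K$-invariant $s$-projectable vector fields on $P$;
\item $\cS$, the small $K$-invariant vector fields on $B$;
\item $\cN$, the equivariant maps from $B$ to $\fk={\rm Lie}(K)$ which vanish on $S\cap B$.
\end{itemize}
There are two exact sequences
\begin{equation}\label{eq:exact}
0\to\cA\to\cL\xrightarrow{\ s_*\ }\cS\to0,\qquad 0\to\cN\to\cL\xrightarrow{\ \Theta\ }\cM\to0,
\end{equation}
where $\alpha\in\cA$ is sent to $\alpha^R|_P$, and $a\in\cN$ to the field $p\mapsto a(s(p))\cdot p$.

In the first sequence, $s_*$ is onto by lifting and averaging. Its kernel consists of the $K$-invariant $s$-vertical fields vanishing over $S$, and these are the fields $\alpha^R|_P$.

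In the second, $\Theta(\zeta)=0$ means that $(\zeta,\zeta)$ is tangent to the diagonal $K$-orbits. Since $K$ acts freely on $P$, this means that $\zeta(p)=a(s(p))\cdot p$ for a map $a:B\to\fk$, which must lie in $\cN$. To see that $\Theta$ is onto, let $\xi$ be a section of $\cM$. Using a splitting of $dt:TP\to TM$ along the units of $B$, lift $\xi_0(b)$ to $w(b)\in T_{1_b}P$. With the product of $T\Gamma$, put
\[ \zeta(p)=\xi(p)\cdot w(s(p)),\qquad p\in P. \]
This field is tangent to $P$ and $s$-projectable. It vanishes over $S$ and is $t$-related to $\xi_0$, so it is small. Moreover $\zeta(p)\zeta(p')^{-1}=\xi(p)\xi(p')^{-1}=\xi(pp'^{-1})$, so $(\zeta,\zeta)$ is $d$-related to $\xi$. As $d$ is $K$-invariant, the average of $\zeta$ over $K$ has the same properties, and it is a preimage of $\xi$ in $\cL$.

The restriction of $\Theta$ to $\cA$ is $\delta$. So by (\ref{eq:exact}), $\ker\delta=\cA\cap\cN$ and $\coker\delta=\cL/(\cA+\cN)$ are also the kernel and cokernel of $s_*:\cN\to\cS$. By Lemma \ref{lem:coh}, $\cN$ and $\cS$ are coherent near the center of the chart. The center is arbitrary, so the claim is proved.

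By Proposition \ref{prop:B}, $H^1(X,\im\delta)\cong H^2(X,\ker\delta)=0$ and $H^1(X,\coker\delta)=0$. Hence $H^1(X,\cM)=0$. \QED

We use the following theorem of Bursztyn, Lima and Meinrenken (\cite{BLM}, \cite[Theorem 3.2]{Mein}). An Euler-like field $\xi$ for $(N,S)$ determines a unique maximal tubular neighborhood $\psi$, with star-shaped domain, which takes the Euler field ${\rm Eu}$ of the normal bundle to $\xi$. Its image consists of the points whose backward trajectory converges to a point of $S$. A map of pairs which relates two Euler-like fields intertwines the corresponding maps $\psi$.

By maximality, $v$ is in the domain of $\psi$ exactly when the trajectory $\tau\mapsto\psi(e^\tau v)$, defined for $\tau\ll0$, continues up to $\tau=0$. If $\xi$ is analytic then so is $\psi$. Indeed, in coordinates with $S=\{y=0\}$ and $m_\tau(x,y)=(x,\tau y)$, it is obtained near $S$ by integrating the field $\tau^{-1}m_\tau^*(\xi-{\rm Eu})$, which is analytic also at $\tau=0$. It is then propagated by the flow of $\xi$.

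\vspace{2mm}
{\bf Proof of Theorem \ref{thm:main} iii)}. Take $\xi$ as in Proposition \ref{prop:euler}. The normal bundle of $\Gamma_S$ in $\Gamma$ is $\Gamma_S\ltimes\nu$. So $\xi_0$ and $\xi$ give tubular neighborhoods $\psi:V\to U$ and $\Psi:V_1\to U_1$, with $V_1\subset\Gamma_S\ltimes\nu$ and $U_1\subset\Gamma$. Functoriality, applied to $s$, $t$ and the multiplication, shows that $\Psi$ is a morphism over $\psi$, with $V_1\subset(\Gamma_S\ltimes\nu)_V$ and $U_1\subset\Gamma_U$ (see \cite[Lemma 4.2]{Mein}).

By properness, a trajectory of $\xi$ exists as long as its projections under $s$ and $t$ both do. This gives $V_1=(\Gamma_S\ltimes\nu)_V$. If $g\in\Gamma_U$, the backward trajectories of $s(g)$ and $t(g)$ converge to points of $S$. So the backward trajectory of $g$ exists for all time, is relatively compact, and accumulates at a point of $\Gamma_S$. It therefore enters the open set $U_1$, and so $g\in U_1$. Thus $U_1=\Gamma_U$.

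If $\Gamma$ is $s$-proper, the same arguments need only the projection under $s$. They give $V_1=s^{-1}(V)$ and $U_1=s^{-1}(U)$, so that $V$ and $U$ are invariant. \QED

\subsection{Thickenings} \hfill

We return to an arbitrary $\Gamma$. Instead of gluing subgroupoids, which are only unique up to conjugation, we glue their homogeneous spaces.

By a {\bf $\Gamma$-manifold} we mean a manifold $N$ with an action of $\Gamma$ along a submersion $\mu:N\to M$. It is {\bf proper} if $\Gamma\ltimes N$ is proper, i.e. if $(g_n)$ has a convergent subsequence whenever $(p_n)$ and $(g_np_n)$ converge.

Let $\cH\tto B$ be proper, and let $\Phi:\cH\to\Gamma$ be a morphism which is injective on isotropy groups and whose base map $e$ is transverse to the orbits. Then $\cH$ acts freely and properly on $\{(g,b)\ |\ s(g)=e(b)\}$, by $h\cdot(g,s(h))=(g\,\Phi(h)^{-1},t(h))$. The quotient $N(\Phi)$ is a $\Gamma$-manifold with $\mu[g,b]=t(g)$. The groupoid $\Gamma\ltimes N(\Phi)$ is Morita equivalent to $\cH$, so $N(\Phi)$ is proper, with orbit space $B/\cH$. In particular, the inclusion $\cK\subset\Gamma_S$ gives a proper $\Gamma_S$-manifold $N^0=\Gamma_S/\cK$ with orbit space $Y=S/\cK$.

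\begin{defn}
A {\bf thickening} over an open set $Y'\subset Y$ is a proper $\Gamma$-manifold $N$, with an equivariant diffeomorphism from $\mu^{-1}(S)$ to the part $N^0_{Y'}$ of $N^0$ which lies over $Y'$.
\end{defn}

\begin{lem}\label{lem:etale}
Let $f:N'\to N$ be an equivariant local diffeomorphism of $\Gamma$-manifolds, with $N$ proper. If $f$ maps an invariant set $\Delta$ homeomorphically onto a closed set, then it restricts to an isomorphism between invariant open neighborhoods of $\Delta$ and $f(\Delta)$.
\end{lem}

\Proof. Each $a\in\Delta$ has an invariant neighborhood on which $f$ is injective. Otherwise there are $p_n\ne p_n'$ with $f(p_n)=f(p_n')$, and arrows $g_n$, such that $p_n\to a$ and $g_np_n'\to a$. Then $f(p_n)$ and $g_nf(p_n)$ tend to $f(a)$, so a subsequence of $(g_n)$ tends to an arrow $g$ which fixes $f(a)$. It also fixes $a$, since $f$ is injective on $\Delta$. Hence $p_n'\to a$ along this subsequence, which contradicts the local injectivity of $f$.

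The local inverses so obtained define a section, over the closed set $f(\Delta)/\Gamma$, of the sheaf on $N/\Gamma$ of equivariant sections of $f$. By (B) it extends to a neighborhood. A section of a local diffeomorphism is an open embedding. \QED

\begin{lem}\label{lem:unique}
For any two thickenings $N_1,N_2$ over $Y'$, the identity of $N^0_{Y'}$ extends to an isomorphism between invariant open neighborhoods.
\end{lem}

\Proof. The fiber product $Q=N_1\times_MN_2$ is a proper $\Gamma$-manifold, and the diagonal copy $\Delta$ of $N^0_{Y'}$ is a closed invariant submanifold. The bundle $E=\ker(d\,\pr_1)\subset TQ$ is a representation of $\Gamma\ltimes Q$, and $E|_\Delta$ embeds equivariantly in the normal bundle of $\Delta$. We look for an invariant section $F$ of $E$ which vanishes on $\Delta$, and whose normal derivative along $\Delta$ restricts to the identity on $E|_\Delta$.

In a small chart $B$ of $\Gamma\ltimes Q$ such a section exists: choose any section with these two properties, and average it. Two local solutions differ by an invariant section which vanishes on $\Delta$ together with its derivative in the directions of $E$. For $r=\omega$ these differences form a coherent sheaf on $Q/\Gamma$. Indeed, $E|_B$ is equivariantly trivial near $0$, by averaging a trivialization. Locally on $B$, take coordinates $(x,y',y'')$ in which $\Delta$ is $\{y'=y''=0\}$ and $E|_\Delta$ is spanned, modulo $T\Delta$, by the $\partial/\partial y'_i$. The condition says that the components of the section lie in the ideal generated by the $y''_k$ and the $y'_iy'_j$, so Lemma \ref{lem:coh} applies. By Proposition \ref{prop:B}, a global $F$ exists.

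Let $N'$ be the set of zeros of $F$ at which the derivative of $F$ restricts to an automorphism of $E$. It is an invariant submanifold containing $\Delta$, and $\pr_1:N'\to N_1$ is a local diffeomorphism. So near $\Delta$ the fibers of $N'\to M$ over points of $S$ coincide with those of $\Delta\to S$, and $\pr_2$ maps the latter diffeomorphically to fibers of $N_2\to M$. Hence $\pr_2:N'\to N_2$ is a local diffeomorphism on an invariant neighborhood of $\Delta$. Apply Lemma \ref{lem:etale} to $\pr_1$ and $\pr_2$. \QED

\begin{prop}\label{prop:thick}
There is a thickening over $Y$.
\end{prop}

\Proof. We use Lemma \ref{lem:boot}. Let $x\in S$, and let $K\ltimes\Sigma\cong\cK_\Sigma$ be a chart of $\cK$ at $x$. Proposition \ref{prop:local} extends it to a morphism $\Phi:K\ltimes(\Sigma\times D)\to\Gamma$. At $0$, the base map $e$ is transverse to $S$ and to the orbits of $\Gamma$. After shrinking $\Sigma$ and $D$ this holds everywhere, and $e^{-1}(S)=\Sigma\times\{0\}$. The action of $K$ on the pairs $(g,b)$ has trivial stabilizer at $(1_x,0)$, hence at $(1_{e(b)},b)$ for small $b$. So we may also assume that $\Phi$ is injective on isotropy groups. Then $N(\Phi)$ is a thickening over the neighborhood $\Sigma/K$ of the orbit of $x$.

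A thickening restricts to a smaller open set, by removing a closed invariant part of $\mu^{-1}(S)$. Disjoint unions are clear. Let $N_1,N_2$ be thickenings over $Y_1,Y_2$. Lemma \ref{lem:unique} gives an isomorphism $h$ between invariant neighborhoods of $N^0_{Y_1\cap Y_2}$. Apply Lemma \ref{lem:glue} to $Y_i\subset N_i/\Gamma$ and the homeomorphism induced by $h$. Glue the corresponding invariant open sets $N_i'\subset N_i$ by the corresponding restriction of $h$. The result $N$ has a Hausdorff orbit space, and $\mu^{-1}(S)=N^0_{Y_1\cup Y_2}$.

Two points of $N$ either lie in one $N_i'$ or are separated by invariant open sets, so $N$ is Hausdorff. If $(p_n)$ and $(g_np_n)$ converge, their limits lie in the same orbit, hence in one $N_i'$. As $N_i'$ is proper, so is $N$. Thus $N$ is a thickening over $Y_1\cup Y_2$. \QED

{\bf End of the proof of Theorem \ref{thm:main}}. i) Let $N$ be a thickening over $Y$. The units give a section $u:S\to N^0$ of $\mu$. By (A), extend it to a section $u:U\to N$ over an open neighborhood of $S$. The submanifold $u(S)$ is transverse to the orbits in $N^0$, and $u(U)$ is transverse to $N^0$. So after shrinking $U$, the submanifold $u(U)$ is transverse to the orbits in $N$. Therefore
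\begin{equation}\label{eq:H}
\cH=\{g\in\Gamma_U\ |\ g\cdot u(s(g))=u(t(g))\}\ \cong\ (\Gamma\ltimes N)_{u(U)}
\end{equation}
is a proper Lie groupoid. It is a closed submanifold of $\Gamma_U$, and $\cH_S=\cK$. Point iii), applied to $\cH$, gives i).

ii) Let $U_i$ be the base of $\cH^i$. Then $N_i=s^{-1}(U_i)/\cH^i$ is a thickening over $Y$. The units give a section $u_i:U_i\to N_i$ which is transverse to the orbits and from which $\cH^i$ is recovered by (\ref{eq:H}). By Lemma \ref{lem:unique}, after shrinking the $U_i$, we may regard $u_1$ and $u_2$ as sections of one thickening which agree on $S$. By transversality,
\[ \{g\in\Gamma\ |\ s(g)\in U_1,\ t(g)\in U_2,\ g\cdot u_1(s(g))=u_2(t(g))\} \]
is a manifold on which $s$ is a submersion. It contains the units over $S$. By (A), they extend to a section $\beta$ of this submersion near $S$. The map $t\circ\beta$ induces the identity on $S$, and also on $\nu$, since units act trivially on $\nu$. So it is an open embedding near $S$, and $\beta$ is a local bisection. By (\ref{eq:H}), an arrow between points of its domain lies in $\cH^1$ if and only if its conjugate by $\beta$ lies in $\cH^2$. \QED

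\section{Complex groupoids}

In the holomorphic setting the natural counterpart of a compact group is a reductive group $H=K_\bbC$. We treat only fixed points, and we do not claim that the morphism below is injective.

\begin{thm}\label{thm:hol}
Let $m$ be a fixed point of a Hausdorff complex Lie groupoid $\Gamma\tto M$, and let $H=K_\bbC$ be a reductive complex Lie subgroup of $\Gamma_m$. There are a $K$-invariant ball $B\subset T_mM$ and a holomorphic morphism $\Phi:(H\ltimes T_mM)_B\to\Gamma$ which extends the inclusion of $H$ and whose base map is a coordinate chart at $m$. If $H=\Gamma_m$, then $\Phi$ can be taken to be a local biholomorphism.
\end{thm}

\Proof. The compact submanifold $K\subset\Gamma$ is totally real. So it has a Stein neighborhood $\Omega$, and $\Omega$ embeds in some $\bbC^n$ as a holomorphic retract of an open set \cite[Chapters 2 and 3]{Fo}. Repeat the proof of Proposition \ref{prop:local} with $S=\{m\}$ and $\Sigma$ a point. In Steps 1 and 2, take this embedding as $F$, and keep only those $\sigma$ for which all $\sigma(k)\sigma(l)^{-1}$ lie in $\Omega$. Then $\cP$ is a complex Banach manifold, and $\Pi$ and $L$ can be taken complex linear. We obtain a real analytic morphism $\Phi:K\ltimes B\to\Gamma$ which is holomorphic in $b\in B$, where $B$ is a ball for an invariant Hermitian norm. Its base map identifies $B$ with a neighborhood of $m$.

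The map $\Phi$ extends to a holomorphic map $\Phi'$ on a neighborhood of $K\times B$ in $H\times B$. By the identity theorem, $\Phi'$ satisfies the morphism identity near $K\times K\times B$. Differentiating at $1\in H$ gives a complex linear map $\alpha$ from $\fh={\rm Lie}(H)$ to holomorphic sections of the Lie algebroid over $B$. The anchor of $\alpha(\eta)$ is the linear field $b\mapsto\eta b$.

Write elements of $H$ as $h=k\exp(i\eta)$ with $k\in K$ and $\eta\in\fk$. The function $\tau\mapsto|\exp(i\tau\eta)b|^2$ is convex. So if $b,hb\in B$, then $\exp(i\tau\eta)b\in B$ for $0\le\tau\le1$. A trajectory of a right-invariant field exists as long as its projection under $t$ does. Hence the trajectory of $\alpha(i\eta)^R$ starting at $1_b$ exists up to time $1$. Let $c(\eta,b)$ be its endpoint, and put
\[ \Phi(h,b)=\Phi\big(k,\exp(i\eta)b\big)\,c(\eta,b). \]
This arrow has source $b$ and target $hb$, and it depends real analytically on $(h,b)\in(H\ltimes T_mM)_B$. Near $K\times\{0\}$ it equals $\Phi'(h,b)$, because $\tau\mapsto\Phi'(\exp(i\tau\eta),b)$ is a trajectory of the same field.

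Contracting $b$ to $0$ shows that every component of $(H\ltimes T_mM)_B$ meets $K\times\{0\}$, and that every component of its manifold of composable pairs meets $K\times K\times\{0\}$. By analytic continuation, $\Phi$ is holomorphic, is a morphism, and restricts to the inclusion on $H$.

Finally let $H=\Gamma_m$. Then $\alpha$ maps $\fh$ isomorphically to the fiber of the Lie algebroid at $0$, and hence at every point of a smaller ball $B$. By right invariance, $\Phi$ is a local biholomorphism on each $s$-fiber. Since its base map is a chart, it is a local biholomorphism. \QED

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

\bibitem{AHHR} J. Alper, D. Halpern-Leistner, J. Hall, D. Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, arXiv:2205.08623.

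\bibitem{BLM} H. Bursztyn, H. Lima, E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019), 281--312.

\bibitem{Ca} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957), 77--99.

\bibitem{CMS} M. Crainic, J. N. Mestre, I. Struchiner, \emph{Deformations of Lie groupoids}, arXiv:1510.02530.

\bibitem{CS} M. Crainic, I. Struchiner, \emph{On the linearization theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 723--746.

\bibitem{dHF} M. del Hoyo, R. L. Fernandes, \emph{Riemannian metrics on Lie groupoids}, J. Reine Angew. Math. 735 (2018), 143--173.

\bibitem{Fo} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

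\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem{He} P. Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. 289 (1991), 631--662.

\bibitem{HHK} P. Heinzner, A. Huckleberry, F. Kutzschebauch, \emph{A real analytic version of Abels' theorem and complexifications of proper Lie group actions}, in: Complex analysis and geometry (Trento, 1993), Dekker, 1996.

\bibitem{Lu} D. Luna, \emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier 26 (1976), 33--49.

\bibitem{MT} D. Mart\'inez Torres, \emph{Proper Lie groupoids are real analytic}, arXiv:1612.09012.

\bibitem{Mein} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, arXiv:2001.10518.

\bibitem{MZ} P. Monnier, N. T. Zung, \emph{Levi decomposition for smooth Poisson structures}, J. Differential Geom. 68 (2004), 347--395.

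\bibitem{Na} R. Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.

\bibitem{Ro} M. Roberts, \emph{A note on coherent $G$-sheaves}, Math. Ann. 275 (1986), 573--582.

\bibitem{Sch} G. W. Schwarz, \emph{The topology of algebraic quotients}, in: Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

\bibitem{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995), 87--129.

\bibitem{W1} A. Weinstein, \emph{Linearization problems for Lie algebroids and Lie groupoids}, Lett. Math. Phys. 52 (2000), 93--102.

\bibitem{W2} A. Weinstein, \emph{Linearization of regular proper groupoids}, J. Inst. Math. Jussieu 1 (2002), 493--511.

\bibitem{WB} H. Whitney, F. Bruhat, \emph{Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels}, Comment. Math. Helv. 33 (1959), 132--160.

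\bibitem{ZungLevi} N. T. Zung, \emph{Levi decomposition of analytic Poisson structures and Lie algebroids}, Topology 42 (2003), 1403--1420.

\bibitem{Zung} N. T. Zung, \emph{Proper groupoids and momentum maps: linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006), 841--869.

\end{thebibliography}

\end{document}
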